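\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Quaternionic K\"ahler metrics from variations of BPS structures of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
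\maketitle

\begin{abstract}
We show that the D-instanton series of any variation of BPS structures over a projective special K\"ahler manifold is the asymptotic expansion of an exact, positive definite quaternionic K\"ahler metric. Cort\'es and Tulli constructed such a metric when the BPS structure is mutually local and the series converges. We allow wall-crossing and impose no bound on the BPS indices, so the divergent series expected in string theory are included. The metric is global over the special K\"ahler manifold, and is defined at weak coupling after the torus fibres are replaced by their universal covers. We also show that passing to the cover cannot be avoided in general, even if one only asks for an Einstein metric.
\end{abstract}

\textit{Keywords: quaternionic K\"ahler metrics, wall-crossing, HK-QK correspondence, divergent instanton series.}

\textit{MSC class: 53C26}

\tableofcontents

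\section{Introduction}

The 1-loop corrected c-map assigns to a projective special K\"ahler (PSK) manifold $\Mb$ a family of quaternionic K\"ahler (QK) metrics $g^c_{\mathrm{FS}}$, $c\in\R$. If $M\to\Mb$ is the associated conical affine special K\"ahler (CASK) manifold, these metrics arise by the HK-QK correspondence from the semi-flat hyperk\"ahler (HK) metric on $T^*M$ \cite{ACM,ACDM}. In string theory, $g^c_{\mathrm{FS}}$ is corrected by D-instantons \cite{APSV,APP}. The corrections are determined by BPS indices $\Omega(\gamma)$ through the integral equations of Gaiotto, Moore and Neitzke \cite{GMN}. A charge $\gamma$ contributes at order $\Omega(\gamma)e^{-m_\gamma r}$, where $r$ is the radial function of $M$ and the mass $m_\gamma$ is comparable to $|\gamma|$. Weak coupling means $r\to\infty$.

For mutually local charges the corrected metric was computed in \cite{AB} and constructed mathematically by Cort\'es and Tulli \cite[Theorem 4.10]{CT}. Besides mutual locality, their theorem assumes a non-degeneracy condition and a convergence property, which says that $\Omega(\gamma)$ grows subexponentially. As they point out, the indices of string theory are not expected to satisfy even an exponential bound. Black hole entropy predicts $\log|\Omega(\gamma)|\sim|\gamma|^2$, and then the sums defining the metric diverge everywhere. Pioline and Vandoren \cite{PV} proposed to read these sums as asymptotic series. This raises the question of whether they are the expansion of any exact QK metric.

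Our aim is to answer this question with none of the three assumptions. The paper proceeds as follows.

\begin{itemize}
\item In Section \ref{secseries} we give a meaning to the divergent series. For $x\in\Mb$ and $T>0$ we keep the finitely many charges of mass at most $T$ at $x$, and solve the corresponding equations near $x$. By the wall-crossing formula, the solutions for different $x$ and $T$ agree to an order that tends to infinity with $T$ (Proposition \ref{wc}).

\item In Section \ref{secHK} we construct one HK structure which is approximated by all these solutions (Theorem \ref{thmHK}). We replace the jumps along the BPS rays by a single jump along the unit circle, generated by a real-analytic function $H$ on $M$. Unlike the BPS jumps, $H$ is subject to no cocycle condition. We choose it so that a number of Fourier modes proportional to $r$ take the correct values on the zero section. A recursion then carries the agreement into the fibres.

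\item In Section \ref{secQK} we apply the HK-QK correspondence. Let $V$ be the rotating vector field on $T^*M$, let $\sigma$ be the coordinate of $S^1$, and let $\widehat g^{\,x,T}$ be the tensor field that the correspondence associates with the truncated solution. Our main result is:

\textbf{Theorem \ref{thmQK}:} Let $M$ be an integral CASK manifold over a PSK manifold $\Mb$, let $(\Omega,\varsigma)$ be any variation of BPS structures over $M$ (Definition \ref{defBPS}), and let $c\in\R$. Then there are a neighbourhood of infinity $\cU\subset T^*M$ and a tensor field $\widehat g$ on $\cU\times S^1$ which restricts to a positive definite QK metric on every hypersurface transversal to $2V-c\,\partial_\sigma$. For all $x\in\Mb$ and $T>0$,
\[
\widehat g=\widehat g^{\,x,T}+O(e^{-Tr})\qquad(r\to\infty)
\]
with all derivatives, uniformly near $x$ and on bounded subsets of the fibres.

\item The metrics of \cite{CT} descend to compact fibres. One would like the same in general, but in Section \ref{secex} we show that this is false:

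\textbf{Theorem \ref{thmno}:} Consider the universal hypermultiplet with $c=0$ and the mutually local indices $\Omega(\pm l\gamma^0)=\Omega_l\in\Z$, $l\geq1$. There is a sequence $(B_l)$ with the following property. If the instanton series of $\Omega$ is the expansion of an Einstein metric on the end with compact fibres, then $|\Omega_l|\leq B_l$ for all large $l$.
\end{itemize}

These results relate to earlier work in the following way.

\begin{itemize}
\item Solving the integral equations by iteration goes back to \cite[Appendix C]{GMN}, and requires an exponential bound on $\Omega$. Such a bound is also assumed in the convergence results of \cite{BS,Bri}; see \cite{KS2} for its role in wall-crossing. Rigorous constructions for particular BPS structures appear in \cite{Gar,FZ}. We know of no earlier existence result for a divergent series. The resummation in \cite{PV} is heuristic and concerns the terms linear in $\Omega$.

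\item Describing an HK metric by one gluing map is classical \cite{HKLR}; see \cite{DS} for unconstrained prepotentials. Our recursion is a form of the hyperk\"ahler hierarchy \cite{DM}. The summation in Appendix \ref{app} combines the idea of the Borel--Ritt theorem with Whitney's analytic approximation \cite{Wh}. Section \ref{secex} borrows from \cite{Kot} the coupling of a PDE for the curvature with ODEs for the metric. Related expansions on cusps are studied in \cite{FHJ}.
\end{itemize}

\section{Review of special K\"ahler manifolds and BPS structures}

\subsection{CASK manifolds and the semi-flat structure}

Our conventions are those of \cite[Section 2]{CT}. Throughout, $(M,g_M,\omega_M,\nabla,\xi,\Lambda)$ is an integral CASK manifold of complex dimension $n+1$, on which $\xi$ and $J\xi$ generate a principal $\C^\times$-action. The quotient is the PSK manifold $\Mb$. We write $M_B$ for the preimage of $B\subset\Mb$, and $r:=\sqrt{g_M(\xi,\xi)}$.

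The $\nabla$-parallel lattice $\Lambda\subset TM$ carries the unimodular pairing $\langle-,-\rangle=\omega_M$. Let $W:=\Lambda^*\otimes\R$. For $\gamma\in\Lambda$ and $y\in W_\C$ we set $y_\gamma:=y(\gamma)$ and $\gamma^\flat:=\langle\gamma,-\rangle$. We transport the pairing to $W$ by $\gamma\mapsto\gamma^\flat$, so that $\langle\gamma^\flat,y\rangle=-y_\gamma$. The central charge $Z$ is a holomorphic section of $W_\C$ with
\begin{equation}\label{split}
Z(\lambda p)=\lambda Z(p),\qquad W_\C=dZ(T^{1,0}M)\oplus d\Zb(T^{0,1}M).
\end{equation}
In particular $\re Z$ is a local diffeomorphism, and the local system $\Lambda$ descends to $\Mb$.

We identify $T^*M$ with the total space of $W$ and denote the fibre coordinate by $\theta$. The $\C^\times$-action lifts to $T^*M$ by keeping $\theta$ fixed, and $V$ denotes the lift of $J\xi$. The semi-flat pseudo-HK structure has signature $(4,4n)$ and K\"ahler forms
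\[
\omega_1^{\mathrm{sf}}+i\omega_2^{\mathrm{sf}}=\varpi^{\mathrm{sf}}:=-\frac1{2\pi}\langle dZ\wedge d\theta\rangle,\qquad
\omega_3^{\mathrm{sf}}=\frac14\langle dZ\wedge d\Zb\rangle-\frac1{8\pi^2}\langle d\theta\wedge d\theta\rangle ,
\]
where $\frac14\langle dZ\wedge d\Zb\rangle=\frac i2\partial\overline\partial r^2$.

\begin{definition}
A \emph{neighbourhood of infinity} is a set $\{r>r_0\}\subset T^*M$, where $r_0$ is a continuous $\C^\times$-invariant function on $T^*M$.
\end{definition}

\subsection{Variations of BPS structures}

For a holomorphic function $H$ on an open subset of a fibre of $W_\C$, define $X_H$ by $\langle X_H,-\rangle=dH$. Let $S_H$ be its time-one flow.

\begin{definition}\label{defBPS}
A \emph{variation of BPS structures} over $M$ is a function $\Omega:\Lambda\to\mathbb Q$ with $\Omega(-\gamma)=\Omega(\gamma)$, together with a choice of signs $\varsigma$, subject to the two conditions below. A choice of signs is a parallel $\{\pm1\}$-valued function on a parallel sublattice containing the support of $\Omega$, with $\varsigma(\gamma+\gamma')=(-1)^{\langle\gamma,\gamma'\rangle}\varsigma(\gamma)\varsigma(\gamma')$.
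\begin{itemize}
\item \emph{Support property.} Over each compact subset of $M$ there is $C>0$ such that $\Omega(\gamma)\neq0$ implies $|Z_\gamma|>C|\gamma|$.
\item \emph{Wall-crossing formula} \cite[Section 2.3]{KS}, in the form recalled next.
\end{itemize}
\end{definition}

Let $m_\gamma:=2\pi|Z_\gamma|/r$, and let $\Gamma^T_p$ be the finite set of $\gamma\in\Lambda_p$ with $\Omega(\gamma)\ne0$ and $m_\gamma(p)\leq T$. To a ray $\ell\subset\C^\times$ we attach the time-one flow $S^T_{p,\ell}$ of
\begin{equation}\label{dilog}
y\mapsto\sum_{\gamma\in\Gamma^T_p,\ -Z_\gamma(p)\in\ell}\Omega(\gamma)\,\mathrm{Li}_2\big(\varsigma(\gamma)e^{y_\gamma}\big).
\end{equation}
For an acute sector $\Delta$, let $S^T_{p,\Delta}$ be the result of applying the maps $S^T_{p,\ell}$, $\ell\subset\Delta$, in counterclockwise order. The flows are given by analytic ODEs in the finitely many variables $e^{y_\gamma}$. Hence $S^T_{p,\Delta}(y)-y$ is a convergent power series in these variables, which we collect as $\sum_\delta c_\delta e^{y_\delta}$.

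Since $\Delta$ is acute, each $c_\delta$ is independent of $T$ for large $T$. The wall-crossing formula requires each of these limiting coefficients to be constant for $p$ near $p_0$, provided $\partial\Delta$ contains no $-Z_\gamma(p_0)$ with $\Omega_{p_0}(\gamma)\neq0$. The neighbourhood of $p_0$ may depend on $\delta$.

Along a $\C^\times$-orbit all rays rotate together. By uniqueness of the ordered factorization, $\Omega$ is constant along the orbit. We may therefore write $\Omega_x$, $m_\gamma(x)$ and $\Gamma_x^T$ for $x\in\Mb$.

\begin{remark}
The signs serve to identify twisted with untwisted characters. If $\Omega$ is mutually local, we take $\varsigma=1$ on the lattice generated by its support. In general, signs exist if $\Lambda$ is trivial, as for a CASK domain. They always exist on a finite cover of $\Mb$, since a fibre of $\Lambda$ has finitely many choices of signs.
\end{remark}

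\section{The instanton series}\label{secseries}

We call a connected, simply connected, relatively compact open set $U\subset\Mb$ \emph{small} if it has two properties. First, $y=2\pi\re Z$ identifies $M_U$ with an open cone in the vector space $W$. Second, there is a smooth section $s:U\to\{r=1\}$ with
\begin{equation}\label{small}
|Z_\gamma(s(x'))-Z_\gamma(s(x))|\leq\tfrac1{10}|Z_\gamma(s(x))|\qquad\text{for }x,x'\in U,\ \Omega_x(\gamma)\neq0 .
\end{equation}
Small sets cover $\Mb$, by the support property and because $\re Z$ is injective on each $\C^\times$-orbit. We fix $\mu=\mu_U>0$ such that $m_\gamma(x)\geq2\mu$ whenever $x\in U$ and $\Omega_x(\gamma)\neq0$.

As functions of $y$, the quantities $Z$, $\Zb$ and $r$ are real-analytic and homogeneous of degree one. They thus extend holomorphically to a complex conical neighbourhood of $M_U$. We will work on the sets
\[
D_L(p):=\big\{(y,\theta)\in W_\C\times W_\C\ :\ |y-y(p)|<L\sqrt{r(p)},\ |\theta|<L\sqrt{r(p)}\big\}.
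\]
In bounds on $D_L(p)$, the letter $r$ stands for $r(p)$.

\begin{definition}
Let $B\subset U$ be compact. We write $F=\cO(E)$ over $B$ if, for all $L\geq1$ and $\epsilon>0$, the function $F$ is holomorphic on $D_L(p)$ and bounded there by $e^{-(E-\epsilon)r}$, for all $p\in M_B$ with $r$ sufficiently large. ``Over $U$'' means over every such $B$. We write $F^j\to0$ over $U$ if, for all $B$ and $E$, we have $F^j=\cO(E)$ over $B$ for all large $j$. Estimates for families indexed by $k\in\Z$ are always uniform in $k$.
\end{definition}

By the Cauchy estimates, $\cO(E)$ is preserved by differentiation. It is also preserved by factors $e^{o(r)}$.

\subsection{Riemann--Hilbert problems and their moments}

Let
\[
Y(\zeta):=\pi\zeta^{-1}Z+i\theta+\pi\zeta\Zb,\qquad w(\zeta):=\tfrac12(|\zeta|+|\zeta|^{-1}).
\]
A \emph{jump datum} consists of a contour $\Sigma$ and, on each component of $\Sigma$, a finite composition $S$ of maps $S_H$. The contour is either a finite union of outward oriented rays or the counterclockwise unit circle. The datum may depend on $\R_{>0}\cdot p$, but is held fixed on $D_L(p)$.

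The datum has \emph{rate} $\mu>0$ if its Hamiltonians are holomorphic and $O(e^{-\mu rw(\zeta)})$ on the ball of radius $3$ about $Y(\zeta)$. This is required for $\zeta\in\Sigma$ and parameters in $D_L(p)$, for every $L$ and large $r$. Then $S-\id$ and its derivative satisfy the same bound on the ball of radius $2$.

We look for a bounded holomorphic map $u:\C^\times\setminus\Sigma\to W_\C$ whose left and right boundary values $u_\pm$ satisfy
\begin{equation}\label{RH}
Y+u_+=S(Y+u_-),\qquad u(0)+u(\infty)=0 .
\end{equation}
Write $[u]:=u_+-u_-$. By the Plemelj formula and Liouville's theorem, (\ref{RH}) is equivalent to
\begin{equation}\label{inteq}
u=\cC[u],\qquad [u]=(S-\id)(Y+u_-),\qquad 
\cC F(\zeta):=\frac1{4\pi i}\int_\Sigma\frac{\zeta'+\zeta}{\zeta'-\zeta}F(\zeta')\frac{d\zeta'}{\zeta'} .
\end{equation}
The \emph{moments} of a solution are
\[
a_k:=\frac1{2\pi i}\int_\Sigma\zeta^{-k}[u]\frac{d\zeta}\zeta,\qquad k\in\Z .
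\]
Expanding the kernel of $\cC$ gives the asymptotic expansions of $u$ at $0$ and $\infty$:
\begin{equation}\label{exp}
u^0=\tfrac12a_0+\sum_{k>0}a_k\zeta^k,\qquad u^\infty=-\tfrac12a_0-\sum_{k<0}a_k\zeta^k .
\end{equation}
We denote by $\|\cdot\|$ the H\"older norm of exponent $1/2$ in the variable $\log\zeta$.

\begin{lemma}\label{RHlemma}
Consider a jump datum of rate $\mu$.
\begin{enumerate}
\item[(a)] For large $r$ there is a unique solution with $\|u_-\|\leq1/2$. It is holomorphic in the parameters, and $a_k=\cO(\mu)e^{k^2/(2\mu r)}$.
\item[(b)] Suppose a second datum of rate $\mu$ has the same contour, and $S-S'=O(e^{-Erw})$ on the balls of radius $2$, where $E\geq\mu$. Then $a_k-a_k'=\cO(E)e^{k^2/(2\mu r)}$.
\item[(c)] The moments do not change if a ray is moved across a sector on which its Hamiltonians keep their bound and whose interior contains no other ray. If it lands on another ray, the two jumps are composed.
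\end{enumerate}
\end{lemma}

\begin{proof}
The Plemelj--Privalov theorem gives $\|\cC F\|\leq C\|wF\|$ on the closure of each component of $\C^\times\setminus\Sigma$. Since $|\zeta\partial_\zeta Y|\leq Crw$, the holomorphic map $v\mapsto\big(\cC(S-\id)(Y+v)\big)_-$ sends the unit ball into a ball of radius $Cre^{-\mu r}$. By the Cauchy estimates it is a contraction of the ball of radius $1/2$. Its fixed point is holomorphic in the parameters.

In the situation of (b), the two fixed points differ by at most $Cre^{-Er}$. Hence
\[
|[u]|\leq Ce^{-\mu r}e^{-\mu r(w-1)},\qquad |[u]-[u']|\leq Cre^{-Er}e^{-\mu r(w-1)} .
\]
With $t=\log|\zeta|$ we have $w-1\geq t^2/2$, and $\int_\R e^{-\mu rt^2/2-kt}dt\leq e^{k^2/(2\mu r)}$ for large $r$. This proves (a) and (b).

For (c), replace $Y+u$ by $S^{\pm1}(Y+u)$ in the sector. The result is an exponentially small solution of the new problem, with the same expansions (\ref{exp}).
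\end{proof}

The moments $a_{-1},a_0,a_1$ determine the forms
\begin{equation}\label{forms}
\begin{gathered}
\varpi:=\varpi^{\mathrm{sf}}+\frac i{4\pi}\langle da_0\wedge dZ\rangle,\qquad \omega_3:=\omega_3^{\mathrm{sf}}+dA,\\
A:=\frac1{8\pi}\big(\langle a_1,dZ\rangle-\langle a_{-1},d\Zb\rangle\big)+\frac1{32\pi^2}\langle a_0,da_0\rangle .
\end{gathered}
\end{equation}

We will also need scalar moments. Let $\vartheta:=\frac12\langle y,dy\rangle$. Cartan's formula gives $S_H^*\vartheta-\vartheta=dG$, where
\[
G=\int_0^1\big(H+\tfrac12\langle y,X_H\rangle\big)\circ S_{tH}\,dt .
\]
For a composition $S$ we add the pullbacks of these functions, so that again $S^*\vartheta-\vartheta=dG$. We put
\begin{equation}\label{hdef}
h:=G(Y+u_-)-\tfrac12\langle Y,[u]\rangle,\qquad h_k:=\frac1{2\pi i}\int_\Sigma\zeta^{-k}h\frac{d\zeta}\zeta .
\end{equation}

\begin{lemma}\label{hier}
The moments satisfy the recursion
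\begin{equation}\label{rec}
dh_k=\pi\langle a_{k+1},dZ\rangle+i\langle a_k,d\theta\rangle+\pi\langle a_{k-1},d\Zb\rangle+q_k ,
\end{equation}
where $q_k$ is the coefficient of $\zeta^k$ in $\frac12\langle u^0,du^0\rangle-\frac12\langle u^\infty,du^\infty\rangle$. If $a_0$ is real, then
\begin{equation}\label{twform}
\frac1{8\pi^2}\langle d(Y+u)\wedge d(Y+u)\rangle=-\frac i{2\zeta}\varpi+\omega_3-\frac{i\zeta}2\overline\varpi .
\end{equation}
Here $d$ is taken at fixed $\zeta$.
\end{lemma}

\begin{proof}
Let $\beta:=\langle u,dY\rangle+\frac12\langle u,du\rangle$. Then
\begin{equation}\label{beta}
(Y+u)^*\vartheta=Y^*\vartheta+\beta+\tfrac12d\langle Y,u\rangle ,
\end{equation}
so $[\beta]=dh$. Thus $\beta-d\,\cC h$ is holomorphic in $\zeta\in\C^\times$, with at most simple poles at $0$ and $\infty$. It is a Laurent polynomial, so its two asymptotic expansions coincide. Their difference gives (\ref{rec}). Reading off the polar terms and averaging the two constant terms gives
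\[
\beta-d\,\cC h=\frac\pi{2\zeta}\langle a_0,dZ\rangle+4\pi^2A-\frac{\pi\zeta}2\langle a_0,d\Zb\rangle .
\]
The exterior derivative of (\ref{beta}) now yields (\ref{twform}).
\end{proof}

\begin{remark}\label{hrem}
The form $q_k$ consists of at most $|k|+1$ terms $\langle a_i,da_j\rangle$ with $|i|+|j|=|k|$, with coefficients of modulus at most $1/2$. Each $h_k$ tends to zero as $r\to\infty$, so it is obtained by integrating (\ref{rec}) from infinity along $\R_{\geq1}\cdot p$ and then inside $D_L(p)$. Therefore Lemma \ref{RHlemma} also holds for $h_k$, with the weight $e^{k^2/(\mu r)}$.

We call the moments \emph{symmetric} if, at real points and for $|\lambda|=1$,
\[
a_k(\lambda p,\theta)=\lambda^{-k}a_k(p,\theta),\qquad a_{-k}=(-1)^k\overline{a_k}.
\]
The same integration then gives
\begin{equation}\label{hsym}
h_k(\lambda p,\theta)=\lambda^{-k}h_k(p,\theta),\qquad h_{-k}=-(-1)^k\overline{h_k}.
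\end{equation}
\end{remark}

\subsection{Truncated instanton corrections and wall-crossing}

Let $U$ be small, $x\in U$ and $T>0$. At $p=\lambda s(x')\in M_U$ we use the jump datum $(\ell,S^T_{\lambda s(x),\ell})$, where $\ell$ runs over the rays $\R_{<0}Z_\gamma(\lambda s(x))$ with $\gamma\in\Gamma^T_x$.

At real points $\re Y_\gamma=2\pi|Z_\gamma|w\cos(\arg Z_\gamma-\arg\zeta)$, and on $D_L(p)$ this changes by $O(|\gamma|\sqrt r\,w)$. So (\ref{small}) gives, for $\gamma\in\Gamma_x^T$ and large $r$,
\begin{equation}\label{decay}
|e^{y_\gamma}|\leq e^{-m_\gamma(x)rw(\zeta)/2}\qquad\text{if }|y-Y(\zeta)|\leq3,
\end{equation}
provided $\zeta$ lies within an angle $1/10$ of the ray of $\gamma$. In particular the datum has rate $\mu=\mu_U$. By Lemma \ref{RHlemma}(c), the moments for different $p$ fit together into functions $a_k^{x,T}$ and $h_k^{x,T}$.

These moments are symmetric by uniqueness. Indeed, $Y$ is unchanged under $(\zeta,p)\mapsto(\lambda\zeta,\lambda p)$ for $|\lambda|=1$. Moreover $-\overline{u(-1/\overline\zeta)}$ solves the same problem as $u$, because $\Omega$ and $\varsigma$ are even.

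\begin{remark}\label{GMNrem}
Suppose that the charges on each ray pair trivially with each other, as they do for generic $x$. Then the flow of (\ref{dilog}) is $y\mapsto y+\sum\Omega(\gamma)\gamma^\flat\log(1-\varsigma(\gamma)e^{y_\gamma})$. In this case (\ref{inteq}) is the integral equation of \cite{GMN}, with the sum restricted to $\Gamma_x^T$.

If $\Omega$ is mutually local, then $u_\gamma=0$ for $\gamma\in\Gamma^T_x$, and we obtain
\[
a_k^{x,T}=\frac i\pi\sum_{\gamma\in\Gamma^T_x}\Omega(\gamma)\gamma^\flat\Big(-\frac{|Z_\gamma|}{Z_\gamma}\Big)^k\sum_{l>0}\frac{e^{il\theta_\gamma}}lK_k(2\pi l|Z_\gamma|),
\]
where $K_k$ is the modified Bessel function. Then (\ref{forms}) gives the K\"ahler forms of \cite[Theorem 3.13]{CT} for the truncated indices. In the notation of that paper, $A=\sum\Omega(\gamma)\eta_\gamma^{\mathrm{inst}}$.
\end{remark}

\begin{proposition}\label{wc}
Let $x,x'\in U$, $E\geq\mu$ and $T,T'\geq2E$. Then $a_k^{x,T}-a_k^{x',T'}$ and $h_k^{x,T}-h_k^{x',T'}$ are $\cO(E)e^{k^2/(\mu r)}$ over $U$.
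\end{proposition}

\begin{proof}
For $x=x'$ this follows from (\ref{decay}), Lemma \ref{RHlemma}(b) and Remark \ref{hrem}. Since $U$ is connected, it remains to treat $x'$ close to $x$ and one large value $T=T'$.

Divide $\C^\times$ into finitely many sectors $\Delta$ of opening less than $1/10$, whose boundary rays contain no $-Z_\gamma(s(x))$ with $\gamma\in\Lambda$. For each of the two data, move the rays in $\lambda\Delta$ to its bisector. A ray on a boundary is assigned to one of the adjacent sectors. By Lemma \ref{RHlemma}(c) the moments are unchanged. The two data now have a common contour, with jumps $S^T_{s(x),\Delta}$ and $S^T_{s(x'),\Delta}$.

By the support property, which is uniform over $U$, there is an $R$ independent of $T$ and $x'$ with the following property: every monomial $\prod e^{y_{\gamma_i}}$ in these two series with $|\sum\gamma_i|>R$ has total mass $\sum m_{\gamma_i}>2E$. The series converge, so by (\ref{decay}) all such monomials together contribute $O(e^{-Erw})$.

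Only finitely many coefficients $c_\delta$ have $|\delta|\leq R$. For $x'$ close to $x$, the boundary rays do not affect them. For large $T$ they are then equal by the wall-crossing formula. We conclude by Lemma \ref{RHlemma}(b) and Remark \ref{hrem}.
\end{proof}

We now fix a locally finite cover of $\Mb$ by small sets $U_\nu$, with constants $\mu_\nu$ and points $x_\nu\in U_\nu$. For $j\in\mathbb N$ we abbreviate $a_k^{\nu,j}:=a_k^{x_\nu,j}$ and $h_k^{\nu,j}:=h_k^{x_\nu,j}$.

Near a point $x\in U_\nu\cap U_{\nu'}$, the two definitions of the datum for $(x,T)$ differ by a small rotation of the contour, which is independent of $T$. Hence they have the same moments. Comparing $x_\nu$ and $x_{\nu'}$ with $x$ by Proposition \ref{wc}, we get
\begin{equation}\label{overlap}
e^{-k^2/(\mu r)}\big(h_k^{\nu,j}-h_k^{\nu',j}\big)\to0\quad\text{over }U_\nu\cap U_{\nu'},\qquad\mu=\min(\mu_\nu,\mu_{\nu'}).
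\end{equation}

\section{Instanton corrected HK structures}\label{secHK}

\subsection{A single jump along the unit circle}

Let $H=\cO(E)$, $E>0$, be a function on $M_U$, defined at least for large $r$. We regard it as a function of $y$. For $|\zeta|=1$ and real parameters we have $Y(\zeta)=y(\zeta^{-1}p)+i\theta$. Hence the unit circle with the map $S_H$ is a jump datum of any rate less than $E$. Let $a_k^H$ and $h_k^H$ be its moments. Since $|\zeta^{-k}|=1$ on the contour, they are $\cO(E)$ with no weight.

Write $H(\zeta^{-1}p)=\sum_kH_k(p)\zeta^k$, so that $H_k=\cO(E)$, and define
\[
Q_k(H):=h_k^H|_{\theta=0}-H_k .
\]
We call $H$ \emph{symmetric} if $H(-p)=-\overline{H(p)}$. This is equivalent to (\ref{hsym}) for the functions $H_k$.

\begin{lemma}\label{circle}
If $H$ is symmetric, so are its moments. If $H,H'=\cO(E)$ and $H-H'=\cO(E')$, then $Q_k(H)-Q_k(H')=\cO(E+E')$.
\end{lemma}

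\begin{proof}
If $H$ is symmetric, then $y\mapsto-\overline y$ conjugates $S_H$ to $S_H^{-1}$. The map $\zeta\mapsto-1/\overline\zeta$ exchanges the two sides of the circle. So the first claim follows from uniqueness, as for the rays.

For the second claim, fix $L$. For parameters in $D_L(p)$, the balls about $Y(\zeta)$ lie in the $CL\sqrt r$-neighbourhood of the ellipse $y(S^1\cdot p)$. Consider the Banach space of bounded holomorphic functions on this neighbourhood. The proof of Lemma \ref{RHlemma} applies to every $H$ of norm less than $r^{-2}$. It shows that $h_k^H$ is holomorphic in $H$ and bounded by $1$.

To first order in $H$ we have $[u]=X_H(Y)$ and $G=H+\frac12\langle y,X_H\rangle$, so (\ref{hdef}) gives $h=H(Y)$. Thus $Q_k$ vanishes to second order at $H=0$. By the Cauchy estimates, its differential at an exponentially small $H$ has norm at most $Cr^4\sup|H|$.
\end{proof}

\subsection{Matching on the zero section}

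We would like to have $h_k^H=h_k^{\nu,j}$ at $\theta=0$. This cannot hold for all $k$, because the moments of the rays in general grow faster than exponentially in $k$. We therefore cut off at $|k|\approx\kappa r$.

Choose a real-analytic function $\kappa:\Mb\to\R_{>0}$ with $\kappa\leq\mu_\nu/4$ on each $U_\nu$. It exists by the embedding and approximation theorems of \cite{Gr,Wh}. Define $S^1$-invariant functions on $M$ by
\[
\chi_k:=\chi\Big(\frac{|k|-\kappa r}{r^{1/4}}\Big),\qquad\chi(z):=\frac1{\sqrt\pi}\int_0^\infty e^{-(z+t)^2}dt .
\]

\begin{lemma}\label{cut}
The following hold over any compact subset of $U_\nu$.
\begin{enumerate}
\item[(a)] If $F_k=\cO(E)$, then $\sum_k\chi_kF_k=\cO(E)$.
\item[(b)] If $F_k=\cO(E)e^{k^2/(\mu_\nu r)}$, then $\sum_k\chi_kF_k=\cO(E-\mu_\nu/4)$.
\item[(c)] For $|k|\leq\kappa r/2$ we have $1-\chi_k=\cO(E)$ for every $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
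We have $\chi(z)+\chi(-z)=1$, and $|\chi(z)|\leq|e^{-z^2}|$ for $\re z\geq0$. Let $z_0\in\R$ be the argument of $\chi$ at $p$. On $D_L(p)$ the argument is $z=z_0(1+O(r^{-1/2}))+O(r^{1/4})$. Hence $\re z^2\geq z_0^2/2-O(\sqrt r)$. Also, $\re z$ has the sign of $z_0$ when $|z_0|\geq\kappa r^{3/4}/2$.

For large $r$ it follows that $|\chi_k|\leq e^{O(\sqrt r)}$ for all $k$, and that
\[
|\chi_k|\leq e^{-k^2/(9\sqrt r)}\quad\text{if }|k|\geq2\kappa r,\qquad
|1-\chi_k|\leq e^{-\kappa^2r^{3/2}/9}\quad\text{if }|k|\leq\kappa r/2 .
\]
Since $k^2/(\mu_\nu r)\leq\mu_\nu r/4$ for $|k|\leq2\kappa r$, the three claims follow.
\end{proof}

The next lemma both sums an asymptotic series and glues over $\Mb$. It is proved in Appendix \ref{app}.

\begin{lemma}\label{glue}
Let $H_\nu^j=\cO(\mu_\nu/2)$, $j\in\mathbb N$, be functions on $M_{U_\nu}$. Suppose that $H_\nu^{j+1}-H_\nu^j\to0$ over $U_\nu$ and $H_\nu^j-H_{\nu'}^j\to0$ over $U_\nu\cap U_{\nu'}$. Then there is a real-analytic function $H:M\to\C$ with $H-H_\nu^j\to0$ over each $U_\nu$.
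\end{lemma}

\begin{proposition}\label{match}
There is a symmetric real-analytic function $H:M\to\C$ such that, over each $U_\nu$, we have $H=\cO(\mu_\nu/2)$ and
\[
\big(h_k^H-h_k^{\nu,j}\big)\big|_{\theta=0}\to0\qquad\text{for }|k|\leq\kappa r/2 .
\]
\end{proposition}

\begin{proof}
In this proof all moments are restricted to $\theta=0$. Define
\begin{equation}\label{iter}
H_\nu^1:=0,\qquad H_\nu^{j+1}:=\sum_k\chi_k\big(h_k^{\nu,j}-Q_k(H_\nu^j)\big).
\end{equation}
By induction, using (\ref{hsym}) and Lemmas \ref{circle} and \ref{cut}, each $H_\nu^j$ is symmetric and $\cO(\mu_\nu/2)$. The $k$-th summand in (\ref{iter}) is the $k$-th Fourier coefficient of $H_\nu^{j+1}$.

Suppose that $H_\nu^{j+1}-H_\nu^j=\cO(E_j)$ and $j\geq2\mu_\nu$. By Proposition \ref{wc} and the same two lemmas, we may take
\[
E_{j+1}=\min\big(j/2-\mu_\nu/4,\ E_j+\mu_\nu/2\big).
\]
Hence $E_j\to\infty$. The same argument, with (\ref{overlap}) in place of Proposition \ref{wc}, shows that $H_\nu^j-H_{\nu'}^j\to0$ on overlaps.

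Let $H$ be given by Lemma \ref{glue}. Replacing it by $\frac12(H(p)-\overline{H(-p)})$, we may assume that it is symmetric. Finally,
\[
h_k^H-h_k^{\nu,j}=(H-H_\nu^{j+1})_k+\big(Q_k(H)-Q_k(H_\nu^j)\big)-(1-\chi_k)\big(h_k^{\nu,j}-Q_k(H_\nu^j)\big).
\]
For $|k|\leq\kappa r/2$ the three terms tend to zero, by the choice of $H$, Lemma \ref{circle} and Lemma \ref{cut}(c) respectively.
\end{proof}

\subsection{Propagation into the fibres and the HK structure}

The recursion (\ref{rec}) trades a $\theta$-derivative of $h_k$ for $y$-derivatives of $h_{k\pm1}$. So the modes $|k|\leq\delta r$ on the zero section control about $\delta r$ Taylor coefficients in $\theta$. The next lemma shows that this is enough.

\begin{lemma}\label{prop}
Let $(a_k,h_k)$ and $(a_k',h_k')$ solve (\ref{rec}), and let $\delta,\mu>0$. Suppose that, over a compact set $B$ and for $|k|\leq\delta r$, all these functions are $\cO(\mu)$ and $(h_k-h_k')|_{\theta=0}=\cO(E)$. Then $a_k-a_k'=\cO(E)$ over $B$ for $|k|\leq1$.
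\end{lemma}

\begin{proof}
Put $b_k:=a_k-a_k'$ and $\varphi_k:=h_k-h_k'$. Assume that $b_k=\cO(E_1)$ for $|k|\leq\delta r$; initially $E_1=\mu$. We will show that $b_k=\cO(E_2)$ for $|k|\leq\delta r/3$, where $E_2:=\min(E,E_1+\mu)$. Finitely many repetitions of this step prove the lemma.

For $|k|\leq\delta r$ we have $q_k-q_k'=\cO(E_1+\mu)$, so
\[
d\varphi_k=\pi\langle b_{k+1},dZ\rangle+i\langle b_k,d\theta\rangle+\pi\langle b_{k-1},d\Zb\rangle+\cO(E_2).
\]
Evaluate the equation for $k$ on vertical vectors, the equation for $k-1$ on $T^{1,0}M$, and the equation for $k+1$ on $T^{0,1}M$. By (\ref{split}), for $|k|\leq\delta r-1$,
\begin{equation}\label{system}
|\partial_\theta\varphi_k|\leq C|b_k|+\cO(E_2),\qquad
|b_k|\leq C\big(|\partial_y\varphi_{k-1}|+|\partial_y\varphi_{k+1}|\big)+\cO(E_2).
\end{equation}
These inequalities hold on every $D_L(p)$ for large $r$. The constant $C$ does not depend on $L$, because $dZ$ is homogeneous of degree zero and $D_L(p)$ has diameter $o(r)$.

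Fix $L<L'$ and $\epsilon>0$. Let $n_j(s,t)$ be the supremum of $|\varphi_k|$ over $|k|\leq j$, $|y-y(p)|\leq s\sqrt r$ and $|\theta|\leq t\sqrt r$. We integrate (\ref{system}) from $\theta=0$ and apply the Cauchy estimate in $y$. For large $r$ this gives
\[
n_j(s,t)\leq e^{-(E_2-\epsilon)r}+\frac C\varrho\int_0^tn_{j+1}(s+\varrho,t')\,dt'
\]
whenever $j\leq\delta r-1$, $t\leq L$ and $s+\varrho\leq L'$. Here $C$ is independent of $L$ and $L'$.

Take $l:=\lfloor\delta r/2\rfloor$, $\varrho:=(L'-L)/l$ and $\tau:=CL/(L'-L)$. Iterating $l$ times and using $n_{2l}(L',L)\leq1$, we obtain
\[
n_l(L,L)\leq e^{-(E_2-\epsilon)r}\sum_{i<l}\frac{(\tau l)^i}{i!}+\frac{(\tau l)^l}{l!}\leq e^{-(E_2-\epsilon)r+\tau l}+(e\tau)^l .
\]
Taking $L'$ large makes $\tau$ as small as we wish. Hence $\varphi_k=\cO(E_2)$ for $|k|\leq l$. By (\ref{system}), $b_k=\cO(E_2)$ for $|k|\leq\delta r/3$.
\end{proof}

\begin{theorem}\label{thmHK}
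Let $H$ be as in Proposition \ref{match}. On a neighbourhood of infinity $\cU\subset T^*M$, the moments $a_k^H$ define through (\ref{forms}) a pseudo-HK structure $(g_N,\omega_1=\re\varpi,\omega_2=\im\varpi,\omega_3)$ of signature $(4,4n)$. It satisfies $\mathcal L_V\varpi=i\varpi$, $\mathcal L_VA=0$ and $\mathcal L_Vg_N=0$. For all $x\in\Mb$ and $T>0$ there is $\epsilon>0$ such that, over a neighbourhood of $x$,
\begin{equation}\label{asym}
a_k^H-a_k^{x,T}=\cO(T+\epsilon),\qquad|k|\leq1 .
\end{equation}
\end{theorem}

\begin{proof}
The problem (\ref{RH}) for $S_H$ does not depend on the trivialization of $\Lambda$. By Lemma \ref{RHlemma} it has a unique small solution for large $r$, locally uniformly on $T^*M/\C^\times$. Hence the $a_k^H$ are globally defined on a neighbourhood of infinity. They are symmetric, so $a_0$ and $A$ are real, $\mathcal L_V\varpi=i\varpi$ and $\mathcal L_VA=0$.

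The closed forms $\omega_1,\omega_2,\omega_3$ are exponentially close to the semi-flat ones, whose coefficients in $(y,\theta)$ are invariant under rescaling $y$. After enlarging $r_0$ they are therefore non-degenerate. The form (\ref{twform}) is pulled back from $W_\C$, so its kernel has complex dimension at least $2n+2$. Letting $\zeta$ tend to $0$, $1$ and $i$, we see that the same holds for
\[
\omega_1+i\omega_2,\qquad\omega_3-i\omega_1,\qquad\omega_3-i\omega_2 .
\]
By non-degeneracy each of these kernels meets its conjugate trivially. So the two span the complexified tangent space. Consequently the endomorphisms
\[
I_1:=-\omega_2^{-1}\omega_3,\qquad I_2:=-\omega_3^{-1}\omega_1,\qquad I_3:=-\omega_1^{-1}\omega_2
\]
square to $-1$. Since $I_1I_2I_3=-1$, they satisfy the quaternion relations. Thus $g_N:=\omega_3\omega_1^{-1}\omega_2$ is an almost HK metric with closed K\"ahler forms. It is pseudo-HK by \cite[Lemma 6.8]{Hit}. It is $V$-invariant because $V$ rotates the K\"ahler forms, and for large $r$ it has the semi-flat signature.

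To prove (\ref{asym}), choose $\nu$ with $x\in U_\nu$ and a compact neighbourhood $B\subset U_\nu$ of $x$. Let $\delta:=\min_B\kappa/2$. For $|k|\leq\delta r$, the moments $a_k^H,h_k^H,a_k^{\nu,j},h_k^{\nu,j}$ are $\cO(\mu_\nu/2)$. Proposition \ref{match} and Lemma \ref{prop} give $a_k^H-a_k^{\nu,j}\to0$ over $B$ for $|k|\leq1$. By Proposition \ref{wc}, $a_k^H-a_k^{x,T'}=\cO(T+1)$ for some $T'>T$.

The finitely many $\gamma\in\Gamma_x^{T'}\setminus\Gamma_x^T$ have $m_\gamma(x)>T+2\epsilon$ for some $\epsilon\in(0,1)$. Over a sufficiently small neighbourhood of $x$, the computation leading to (\ref{decay}) gives $|e^{y_\gamma}|\leq e^{-(T+\epsilon)rw}$ on their rays. Lemma \ref{RHlemma}(b) then yields $a_k^{x,T'}-a_k^{x,T}=\cO(T+\epsilon)$.
\end{proof}

\section{HK-QK correspondence and the corrected QK metric}\label{secQK}

\subsection{The QK metric}

Fix $c\in\R$. On $P:=\cU\times S^1$, with fibre coordinate $\sigma$, we define
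\[
\begin{gathered}
\eta:=d\sigma-\frac1{4\pi}\langle\theta,d\theta\rangle+2\pi\Big(\frac i4(\overline\partial-\partial)r^2+A-\iota_Vg_N\Big),\\
f:=2\pi r^2-c+4\pi A(V),\qquad f_1:=f-4\pi g_N(V,V),\\
\theta_0^P:=-\tfrac12df,\quad\theta_1^P:=\eta+2\pi\iota_Vg_N,\quad\theta_2^P:=2\pi\iota_V\omega_2,\quad\theta_3^P:=-2\pi\iota_V\omega_1,
\end{gathered}
\]
and
\begin{equation}\label{ghat}
\widehat g:=-\frac1f\Big(\frac2{f_1}\eta^2+2\pi g_N-\frac2f\sum_{i=0}^3(\theta_i^P)^2\Big).
\end{equation}
The same formulas applied to $a_k^{x,T}$ define $\widehat g^{\,x,T}$. If $\Omega$ is mutually local, Remark \ref{GMNrem} shows that $\widehat g^{\,x,T}$ is the tensor field of \cite[Theorem 4.10]{CT} for the truncated indices.

\begin{theorem}\label{thmQK}
Let $M$ be an integral CASK manifold over a PSK manifold $\Mb$, let $(\Omega,\varsigma)$ be any variation of BPS structures over $M$, and let $c\in\R$. Then, for a suitable neighbourhood of infinity $\cU$, the tensor field (\ref{ghat}) restricts to a positive definite QK metric on every hypersurface $\overline N\subset P$ transversal to $2V-c\,\partial_\sigma$. For all $x\in\Mb$ and $T>0$,
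\begin{equation}\label{QKasym}
\widehat g=\widehat g^{\,x,T}+O(e^{-Tr})\qquad(r\to\infty)
\end{equation}
with all derivatives in the coordinates $(y,\theta,\sigma)$, uniformly over a neighbourhood of $x$ and for bounded $\theta$.
\end{theorem}

\begin{proof}
Since $\omega_3=\omega_3^{\mathrm{sf}}+dA$, $\mathcal L_VA=0$ and $\iota_V\omega_3^{\mathrm{sf}}=-\frac12dr^2$, we have
\[
d\eta=2\pi(\omega_3-d\iota_Vg_N),\qquad df=-4\pi\iota_V\omega_3 .
\]
Moreover $\eta(2V)=f_1+c$. So the horizontal lift of $2V$ plus $f_1\partial_\sigma$ equals $2V-c\,\partial_\sigma$. Up to exponentially small terms,
\[
f=2\pi r^2-c,\qquad f_1=-2\pi r^2-c,\qquad g_N(V,V)=r^2 .
\]
After enlarging $r_0$ we thus have $f>0>f_1$ and $g_N(V,V)>0$.

These are the hypotheses of the HK-QK correspondence \cite[Theorem 2]{ACDM} for the metric $2\pi g_N$ and the rotating Killing field $2V$. Its conclusion is that $-\frac12\widehat g|_{\overline N}$ is pseudo-QK. By \cite[Corollary 1]{ACM}, this metric is negative definite when the HK signature is $(4,4n)$ and $f>0>f_1$. This step is the same as in \cite[Theorem 4.10]{CT}.

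Finally, $\widehat g$ is a rational expression in $a_{-1},a_0,a_1$ and their first derivatives. For large $r$, its coefficients grow at most polynomially and its denominators are bounded away from zero. Hence (\ref{QKasym}) follows from (\ref{asym}).
\end{proof}

\subsection{Comments on the metric}

\begin{itemize}
\item For a CASK domain one can take $\overline N=\{\operatorname{Arg}z^0=0\}$. Since $\Gamma_x^T$ is empty for small $T$, we obtain an exponentially small deformation of $g^c_{\mathrm{FS}}$.

\item If $\Omega$ is mutually local and has the convergence property, the metric of \cite{CT} also satisfies (\ref{QKasym}). It then agrees with ours to all exponential orders. In general our metric depends on choices, but only beyond all such orders.

\item The result of \cite{CT} needs only an action of $\R_{\geq1}$ on $M$. We use the full $\C^\times$-action defining $\Mb$, because $H$ is expanded in Fourier series along its circles.

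\item Each $\widehat g^{\,x,T}$ is invariant under the discrete Heisenberg group, which shifts $\theta$ by $2\pi\Lambda^*$. Hence $\widehat g$ is invariant up to errors smaller than every exponential in $r$. For indices with black hole growth, \cite{PV} predicts an ambiguity of order $e^{-Cr^2}$, to be resolved by NS5-instantons. We do not prove this rate, nor do we decide whether the indices of a given Calabi--Yau threefold admit an exactly invariant metric.
\end{itemize}

\section{An example with no realization on compact fibres}\label{secex}

Let $n=0$, $M=\C^\times$ with prepotential $\frac i2z^2$, and $c=0$. Let $\gamma^0$ be the charge with $Z_{\gamma^0}=z$. Every sequence of integers $(\Omega_l)_{l\geq1}$ defines a mutually local variation of BPS structures, with $\Omega(\pm l\gamma^0)=\Omega_l$ and all other indices zero.

The quotient by the discrete Heisenberg group is $\R_{>0}\times\mathrm{Nil}$, where $\mathrm{Nil}$ is a compact nilmanifold \cite[Section 5.2]{CT}. Writing $\theta=\theta_{\gamma^0}$ and $\widetilde\theta$ for the two angles, the uncorrected metric is the complex hyperbolic cusp
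\[
g_0=\frac{dr^2}{r^2}+\frac{d\theta^2+d\widetilde\theta^2}{4\pi^2r^2}+\frac1{\pi^2r^4}\Big(d\sigma-\frac{\widetilde\theta\,d\theta-\theta\,d\widetilde\theta}{4\pi}\Big)^2 .
\]
Let $g^{(l)}$ be the metric corrected by $\Omega_1,\dots,\Omega_l$ only. In accordance with (\ref{QKasym}), we say that a metric $g$ on an end $\{r>r_0\}$ \emph{realizes} $\Omega$ if $g-g^{(l)}=O(e^{-Tr})$ with all derivatives, for all $l\geq0$ and $T<2\pi(l+1)$. We do not assume that $g$ has any symmetry.

\begin{theorem}\label{thmno}
There is a sequence $(B_l)$ such that every $\Omega$ realized by an Einstein metric satisfies $|\Omega_l|\leq B_l$ for all large $l$. In particular, Theorem \ref{thmQK} is false if the metric is required to descend to the compact fibres.
\end{theorem}

Let $t=\log r$, and let $e_0=\partial_t,e_1,e_2,e_3$ be the orthonormal frame dual to the coframe displayed in $g_0$. It is parallel along the $t$-lines, and its connection and curvature coefficients are constant. H\"older norms below refer to a product metric $dr^2+g_{\mathrm{Nil}}$. A bound on a sequence is called \emph{uniform} if its constant is the same for all members. We first prove a linear estimate.

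\begin{lemma}\label{lin}
Let $\mathcal D=\sum_ae_a^2+\sum_aC_ae_a+C'$ with constant matrices $C_a,C'$, and let $0<\lambda'<\lambda$. Let $F_i$ be vector-valued functions on a fixed end. Suppose that $F_i=O(e^{-r})$ in $C^{2,1/2}$ and $\mathcal DF_i=O(e^{-\lambda r})$ in $C^{1/2}$, both uniformly. Then $F_i=F_i^0+O(e^{-\lambda'r})$ uniformly in $C^{2,1/2}$ on a smaller end, where the $F_i^0$ lie in a bounded subset of a finite-dimensional space of smooth functions.
\end{lemma}

\begin{proof}
Fix $R>2\lambda$. The span of the functions $e^{i(m\theta+\widetilde m\widetilde\theta)}$ with $m^2+\widetilde m^2\leq R^2$ is preserved by $e_1,e_2,e_3$, and so is its complement in $L^2(\mathrm{Nil})$. We treat the two parts separately. Choose $\lambda''\in(\lambda',\lambda)$ different from all $2\pi\sqrt{m^2+\widetilde m^2}$.

On the complement, $\sum_{a\geq1}\|e_aF\|_{L^2}^2\geq(2\pi Rr)^2\|F\|_{L^2}^2$ for large $r$. We integrate by parts over $\mathrm{Nil}$ and absorb the lower order terms. This gives
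\[
\partial_r^2\|F\|_{L^2}^2\geq R^2\|F\|_{L^2}^2-\|\mathcal DF\|_{L^2}^2 .
\]
By the maximum principle this part of $F_i$ is uniformly $O(e^{-\lambda''r})$ in $L^2$.

On the span, $r^{-2}\mathcal D$ is a system of ordinary differential operators. As $r\to\infty$ its coefficients converge to those of $\partial_r^2-4\pi^2(m^2+\widetilde m^2)$. After conjugation by $e^{\lambda''r}$ it therefore has an exponential dichotomy \cite[Lectures 3--4]{Cop}. So the inhomogeneous equation has a solution that is uniformly $O(e^{-\lambda''r})$. What remains is a homogeneous solution $F_i^0$ with bounded initial data.

Finally we apply interior Schauder estimates to $F_i-F_i^0$, on balls of $g_0$-radius $1/r$ in the universal cover. This costs only powers of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmno}]
\emph{Step 1: a normal form.} Let $g$ be an Einstein metric realizing some $\Omega$. We solve the equations for geodesics and parallel frames from $t=\infty$, perturbing the $t$-lines and the frame $(e_a)$. Relative to this frame the unperturbed equations are autonomous. Since
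\[
\int_t^\infty e^{-\lambda e^{t'}}dt'\leq(\lambda r)^{-1}e^{-\lambda r},
\]
Picard iteration converges in the weight $e^{-\lambda r}$, together with all derivatives along $\mathrm{Nil}$.

We obtain a diffeomorphism $\Phi_g$, exponentially close to the identity, and a $\Phi_g^*g$-orthonormal frame $(\widehat e_a)$ which is parallel along $\widehat e_0=\partial_t$. Metrics that agree to order $e^{-\lambda r}$ give results that agree to every smaller order. If $\partial_\sigma$ preserves $g$, then $\Phi_g$ commutes with $\partial_\sigma$ by uniqueness.

Let $v$ collect the components of the $\widehat e_a$, their connection coefficients and their curvature coefficients, minus the values for $g_0$. Let $F$ collect the components of $\nabla\mathrm{Rm}$, which vanishes for $g_0$. The structure equations along $\partial_t$, and the identity $\Delta\nabla\mathrm{Rm}=\mathrm{Rm}*\nabla\mathrm{Rm}$ for Einstein metrics, take the form
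\begin{equation}\label{pdeode}
\partial_tv=\mathsf p(v)+\mathsf l(F),\qquad\mathcal DF=\mathsf q(v,e_av)\cdot(F,e_aF,e_ae_bF).
\end{equation}
Here $\mathsf l$ is linear, $\mathsf p$ and $\mathsf q$ are polynomials without constant term, and $\mathcal D$ is as in Lemma \ref{lin}. None of them depends on $g$.

Let $\mathcal S_j$ be the set of $\Omega$ realized by an Einstein metric whose normal form exists on $\{r\geq j\}$ and satisfies $|(v,F)|_{C^3}\leq e^{-r}$ there. Every realized $\Omega$ lies in some $\mathcal S_j$. We will show that $\Omega_l$ is bounded on $\mathcal S_j$ once $\Omega_1,\dots,\Omega_{l-1}$ are fixed. By induction this gives bounds $|\Omega_l|\leq B_{j,l}$ on $\mathcal S_j$. Then $B_l:=\max_{j\leq l}B_{j,l}$ proves the theorem.

\emph{Step 2: uniform estimates.} Take a sequence $g_i$ of such metrics, with the same $\Omega_1,\dots,\Omega_{l-1}$ and with $l$-th indices $\beta_i$. Let $(v_i,F_i)$ be the difference of the data of $g_i$ and $g_1$. For each $i$ it is $O(e^{-\lambda r})$ for all $\lambda<2\pi l$, and for $\lambda=1$ this bound is uniform.

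Suppose the bound is uniform in $C^{2,1/2}$ for some $\lambda\in\frac12\Z$ with $1\leq\lambda<2\pi l$. By (\ref{pdeode}), $\mathcal DF_i=O(e^{-(\lambda+3/4)r})$ uniformly. Lemma \ref{lin} gives $F_i=F_i^0+O(e^{-(\lambda+1/2)r})$ uniformly.

If $\lambda+\frac12<2\pi l$, then each $F_i^0$ is $O(e^{-(\lambda+1/2)r})$. This bound is uniform, because all norms on a finite-dimensional space are equivalent. Integrating the first equation of (\ref{pdeode}) from infinity gives the same uniform bound for $v_i$. So we may increase $\lambda$ by $\frac12$.

After finitely many steps we have $\lambda+\frac12>2\pi l$. Let $\mathcal N$ be the space of functions that are $O(e^{-\lambda'r})$ for some $\lambda'>2\pi l$, in the relevant norm. Modulo $\mathcal N$, the $F_i$ lie in a bounded subset of a finite-dimensional space. The nonlinear terms in the equation for $v_i$ lie in $\mathcal N$. Hence the class of $v_i$ depends linearly on that of $F_i$, and the $v_i$ have the same property.

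\emph{Step 3: detecting the index.} Consider the function
\[
\mathcal I(g):=|d\log g(\partial_\sigma,\partial_\sigma)|_g^2 ,
\]
which equals $16$ for $g_0$. For a metric in normal form it is a smooth expression in $v$ and $e_av$. By Step 2, the differences $\mathcal I(\Phi_{g_i}^*g_i)-\mathcal I(\Phi_{g_1}^*g_1)$ lie, modulo $\mathcal N$, in a bounded subset of a finite-dimensional space.

Modulo $\mathcal N$ we may replace $g_i$ by its truncation $g_i^{(l)}$, which is $\partial_\sigma$-invariant. We may then omit the diffeomorphisms, since they commute with $\partial_\sigma$ and $\mathcal I(g_0)$ is constant. The differences become $(\beta_i-\beta_1)\dot{\mathcal I}$, where the dot denotes the derivative in $\Omega_l$ at $\Omega=0$.

It remains to compute $\dot{\mathcal I}$. By (\ref{ghat}), $\psi:=g(\partial_\sigma,\partial_\sigma)=2f^{-1}(f^{-1}-f_1^{-1})$. Put $\rho=2\pi r^2$ and $\phi:=\frac{l^2}\pi K_0(2\pi lr)\cos l\theta$. The explicit formula of \cite[Theorem 5.4]{CT} gives, modulo $\mathcal N$,
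\[
\dot f=-\frac{2lr}\pi K_1(2\pi lr)\cos l\theta,\qquad\dot f_1=\dot f-2\rho\phi,\qquad\dot g(\partial_t,\partial_t)=3\phi-3\dot f/\rho .
\]
Therefore $\dot\psi/\psi=-\phi-\dot f/\rho$, and
\[
\dot{\mathcal I}=-8\partial_t(\dot\psi/\psi)-16\dot g(\partial_t,\partial_t)=-16l^3rK_1(2\pi lr)\cos l\theta+O\big(K_0(2\pi lr)\big).
\]
This function does not lie in $\mathcal N$. Hence the sequence $\beta_i$ is bounded.
\end{proof}

\appendix
\section{Analytic summation and gluing}\label{app}

\begin{proof}[Proof of Lemma \ref{glue}]
By \cite{Gr} we can embed $\{r=1\}$ as a closed real-analytic submanifold of $\{1\}\times\R^{D-1}$. Extending homogeneously, we regard $M$ as a cone in $\R^D$ whose first coordinate is $t_1=r$. A tubular neighbourhood gives a homogeneous real-analytic retraction of an open cone $O\supset M$ onto $M$, preserving $t_1$.

We pull the $H_\nu^j$ back to $O$. By homogeneity, the embedding and the retraction extend holomorphically to conical neighbourhoods, with bounded derivatives over compact sets. So we may work with the complex balls $\mathbb B(t,L\sqrt{t_1})\subset\C^D$ in place of the sets $D_L(p)$.

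\emph{Definition of $H$.} Partition $O\cap\{t_1=1\}$ into a locally finite family of Borel sets, each relatively compact in the part lying over some $U_{\nu(i)}$. Let $O_i$ be the cones over these sets. For each $i$ choose a subsequence $F_{i,m}$, $m\geq1$, of the $H^j_{\nu(i)}$ such that $F_{i,m}-H^j_{\nu(i)}=\cO(m+1)$ on $O_i$ for all later $j$. Next choose $1\leq\tau_{i,1}<\tau_{i,2}<\cdots\to\infty$ such that, for $t\in O_i$ with $t_1\geq\tau_{i,m}$,
\begin{equation}\label{choice}
|F_{i,m}|\leq1,\qquad|F_{i,m}-F_{i,m'}|\leq e^{-m't_1}\ \ (m'\leq m)\qquad\text{on }\mathbb B(t,m\sqrt{t_1}).
\end{equation}
If $t\in O_i$ and $\tau_{i,m}\leq t_1<\tau_{i,m+1}$, let $\Pi_t$ be the Taylor polynomial of $F_{i,m}$ at $t$ of degree $\lfloor t_1\rfloor$. For all other $t\in\R^D$ let $\Pi_t=0$. We define
\[
H(z):=\pi^{-D/2}\int_{\R^D}e^{-(z-t)^2}\,\Pi_t(z)\,dt,\qquad z\in\C^D ,
\]
where the square is complex bilinear.

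Put $\varrho=|z-t|$. By the Cauchy estimates, each homogeneous term of $\Pi_t(z)$ is bounded by $\max(1,(\varrho^2/t_1)^{t_1/2})\leq e^{\varrho^2/4}$. Thus
\begin{equation}\label{kernel}
|\Pi_t(z)|\leq(1+|t_1|)e^{\varrho^2/4},\qquad|e^{-(z-t)^2}|=e^{2|\im z|^2-\varrho^2},
\end{equation}
and $H$ is entire.

\emph{The estimate.} Fix a compact set $B\subset U_\nu$ and numbers $E,L\geq1$. Put $E':=E+2L^2+1$ and $b:=\sqrt{2E'}$. Let $p\in M_B$ and $z\in\mathbb B(p,L\sqrt r)$. The Gaussian kernel has integral one, so
\[
H(z)-H_\nu^j(z)=\pi^{-D/2}\int_{\R^D} e^{-(z-t)^2}\big(\Pi_t(z)-H_\nu^j(z)\big)dt .
\]
By (\ref{kernel}), the region $\varrho\geq b\sqrt r$ contributes at most $Cre^{(2L^2-E')r}$.

In the region $\varrho<b\sqrt r$ we have $|t-p|=O(\sqrt r)$. For large $r$, the point $t$ therefore lies over a fixed compact subset of $U_\nu$ and in one of finitely many $O_i$. Its index $m$ tends to infinity with $r$. The Taylor remainder satisfies
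\[
|\Pi_t(z)-F_{i,m}(z)|\leq2(2b/m)^{t_1},
\]
which is smaller than every exponential in $r$.

Fix an integer $m'>E'$. By (\ref{choice}), $|F_{i,m}(z)-F_{i,m'}(z)|\leq e^{-E'r}$ for large $r$. By the hypothesis on overlaps, $F_{i,m'}-H_\nu^j=\cO(m'+1)$ for all large $j$. So this region contributes at most $Ce^{(2L^2-E')r}$.

We have shown that, given $L$, every sufficiently large $j$ satisfies $|H-H_\nu^j|\leq e^{-Er}$ on $\mathbb B(p,L\sqrt r)$ for large $r$. On the other hand there is a $j_0$, depending only on $B$ and $E$, such that $H_\nu^j-H_\nu^{j'}=\cO(E)$ for all $j,j'\geq j_0$. Hence $H-H_\nu^j=\cO(E)$ over $B$ for all $j\geq j_0$.
\end{proof}

\end{document}
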